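# Products of prime ideals detect divisibility exactly in general Krull rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Oh proved that a commutative ring is a finite direct product of Krull domains and special primary rings if and only if every principal ideal is a $u$-product of prime ideals, for a particular star operation $u$. We show that no operation is needed. These rings are exactly those in which $b$ divides $a$ whenever every product of prime ideals contained in $aR$ is contained in $bR$. Consequently the structure theorem holds for an arbitrary closure operation on ideals, even one unrelated to multiplication, and a single product of primes may be replaced by an arbitrary sum of such products. We also extend the version in which only the closures of principal ideals are factored to all reduced stable star operations.

## 1. Introduction

Rings are commutative with $1\ne0$. A *special primary ring* (SPR) is a local ring whose maximal ideal is principal and nilpotent. Fields count as Krull domains. Following [CO], a *general Krull ring* is a finite direct product of Krull domains and SPRs.

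A *prime product* is an ideal $P_1\cdots P_n$, where $n\ge0$ and the $P_i$ are prime. The empty product is the whole ring.

### Known results

* Mori [M] proved that every principal ideal of $R$ is a prime product if and only if $R$ is a finite direct product of $\pi$-domains and SPRs.
* Tramel [T] proved that a domain is Krull if and only if every nonzero principal ideal is a $v$-product of primes. Levitz [L, Theorem 1.1] showed that such a factorization with respect to any star operation forces a domain to be Krull.
* Kang [K, Theorem 13] proved that $R$ is a Krull ring if and only if every *regular* principal ideal is a $v$-product, or a $t$-product, of primes.
* Chang and Oh [CO] asked whether some star operation characterizes general Krull rings in the same way. They introduced an operation $u$ and proved that, for $*=u$ and for $*=w$, each of the following is equivalent to $R$ being a general Krull ring:

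  (a) every principal ideal is a $*$-product of primes;

  (b) $(aR)_*$ is a $*$-product of primes for every $a\in R$;

  (c) every integral $*$-ideal is a $*$-product of primes.
* Juett [J] independently obtained the characterization by (c) for $w$.

The statements of [M], [T], [L], [K] and [J] are quoted as reported in [CO]. The theorems of Chang–Oh and Juett are the strongest prime factorization characterizations of general Krull rings that I know. They concern two specific operations, both of finite type and compatible with localization.

### New results

A *closure operation* on $R$ is a map $\operatorname{cl}$ from ideals to ideals that is order preserving and idempotent and satisfies $I\subseteq\operatorname{cl}(I)$. Nothing else is assumed. Every star operation in the sense of [CO] restricts to one. Put
$$\Pi(a)=\{I : I\text{ is a prime product and } I\subseteq aR\}.$$

**Theorem A.** *For a ring $R$ the following are equivalent.*

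1. *$R$ is a general Krull ring.*
2. *Every $a\in R$ is a greatest common divisor of some prime product $I$; that is, $aR$ is the least principal ideal containing $I$.*
3. *For some closure operation, every principal ideal is the closure of a prime product.*
4. *For some closure operation, every principal ideal is the closure of a possibly infinite sum of prime products.*
5. *For all $a,b\in R$,*
$$\Pi(a)\subseteq\Pi(b)\ \Longrightarrow\ a\in bR. \tag{Div}$$

The substance is (5)$\Rightarrow$(1). A special case is that (a) forces $R$ to be a general Krull ring for *every* star operation, which extends Levitz's theorem to all commutative rings.

The theorem also goes beyond star operations for domains. For example, $I\mapsto\bigcap_{bR\supseteq I}bR$ satisfies (3) on every general Krull ring. On $\mathbb Z[\sqrt{-5}]$ it is not a star operation: it sends $P=(2,1+\sqrt{-5})$ to the unit ideal but fixes $P^2=(2)$.

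Conditions (b) and (c) do not require principal ideals to be closed, so they need separate treatment. Call a closure operation *stable* if, for all ideals $I,L$ and all $x\in R$,
$$L\operatorname{cl}(I)\subseteq\operatorname{cl}(LI),\qquad x\in\operatorname{cl}(I)\ \Longrightarrow\ \operatorname{cl}(I:_Rx)=R .$$

**Theorem B.** *Let $\operatorname{cl}$ be a stable closure operation for which $(0)$ and all regular principal ideals are closed. If every $\operatorname{cl}(aR)$ is the closure of a prime product, then $R$ is a general Krull ring.*

Theorem B applies to every reduced stable star operation, including $u$ and $w$, with no finite type assumption. Section 7 shows that stability cannot be dropped, and that several natural weakenings of the conditions in Theorem A are insufficient.

### Method

Condition (Div) does not evidently pass to localizations or quotients, so we cannot reduce to Mori's theorem as [CO] does. The main step is to prove that the nilradical is divisible by every element outside the minimal primes. We do this by comparing $\Pi(a)$ with $\Pi(a+z)$ for nilpotent $z$.

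The proofs use only textbook commutative algebra. Lemma 1 adapts the classical stabilizer argument from the theory of Dedekind domains. The "large" ideals defined below play a role analogous to that of the GV-ideals behind $u$ and $w$.

## 2. Preliminaries

**In Sections 2–4 we assume that $(0)$ is a prime product in $R$.** Then $R$ has finitely many minimal primes $\mathfrak p_1,\dots,\mathfrak p_r$, and its nilradical $N$ is nilpotent. Put
$$S=R\setminus\bigcup_i\mathfrak p_i,\qquad D=R/N,\qquad K=\prod_i\operatorname{Frac}(R/\mathfrak p_i).$$
A bar denotes the image in $D$. We identify the primes of $R$ with those of $D$. The image of $S$ is the set of regular elements of $D$, and $K$ is the total quotient ring of $D$. We also view $K$ as an $R$-module. If $e_1,\dots,e_r$ are its primitive idempotents, then $\mathfrak p_i=\{x\in R:xe_i=0\}$. All colon ideals are taken in $R$.

We use three elementary facts.

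**(F1)** If $a\in S$, then $a+N\subseteq S$, and $a$ can be cancelled modulo $N$ and modulo each $\mathfrak p_i$. In particular $aR\cap N=aN$.

**(F2)** Put $N_0=\mathfrak p_1\cdots\mathfrak p_r$. Every prime product contained in $N$ has the form $N_0L$ for an ideal $L$. Moreover $s_0N\subseteq N_0$ for some $s_0\in S$. Indeed, by prime avoidance we may take $s_0\in S\cap\sum_i\prod_{j\ne i}\mathfrak p_j$.

**(F3)** If $C$ is an ideal and $y\notin C$, then some multiple $y'$ of $y$ satisfies $y'\notin C$ and $y'N\subseteq C$. This follows from the nilpotency of $N$.

Let $\mathcal Q$ be the set of primes $Q$ for which $D_Q$ is a discrete valuation ring (DVR), not a field. Each $Q\in\mathcal Q$ properly contains exactly one prime, some $\mathfrak p_i$. For $y\in K$, let $v_Q(y)\in\mathbb Z\cup\{\infty\}$ be the valuation of the $i$th component of $y$. Define
$$D^\natural=\{y\in K: v_Q(y)\ge0\text{ for all }Q\in\mathcal Q\}.$$
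This ring contains $D$ and all the $e_i$. We say that $y\in K$ *stabilizes* an ideal $I$ of $D$ if $yI\subseteq I$.

**Lemma 1.** *Let $P$ be a nonminimal prime of $D$. There is a regular $c\in D$ such that every $y\in D^\natural$ with $yP\subseteq D$ stabilizes every prime product of $D$ contained in $cD$.*

*Proof.* If $P'\subsetneq P''$ are primes and $yP''\subseteq D$, then $y$ stabilizes $P'$. To see this, take $t\in P''\setminus P'$. For $x\in P'$ we have $yx\in D$ and $t(yx)=(ty)x\in P'$, so $yx\in P'$.

Hence an element stabilizing a prime $P^\flat$ stabilizes every prime product contained in $P^\flat$, because such a product has a factor contained in $P^\flat$. It therefore suffices to find a nonminimal prime $P^\flat$ stabilized by all the elements $y$ in question. We can then take any regular $c\in P^\flat$.

If $P$ properly contains a nonminimal prime, take that prime as $P^\flat$.

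Otherwise $P$ has height one, and we claim that $P^\flat=P$ works. Suppose $yt=s\in D\setminus P$ for some $t\in P$. Then $sP=t(yP)\subseteq tD$, so $t$ generates the maximal ideal of the one-dimensional reduced local ring $V=D_P$. Thus $t$ lies in no minimal prime of $V$ and is regular in $V$.

Every element outside $\mathfrak q=\bigcap_nt^nV$ is a unit times a power of $t$, so $\mathfrak q$ is a prime not containing $t$. Each minimal prime $\mathfrak p$ of $V$ satisfies $\mathfrak p=t\mathfrak p$ and hence lies in $\mathfrak q$. Since $\dim V=1$, the ideal $\mathfrak q$ is the only minimal prime. So $\mathfrak q=0$ and $V$ is a DVR. Now $P\in\mathcal Q$ and $0=v_P(s)=v_P(y)+v_P(t)>0$, a contradiction. ∎

For $b\in S$ define
$$J(b)=\sum_{I\in\Pi(b)}(I:b).$$
Since $I=b(I:b)$ for $I\subseteq bR$, the ideal $bJ(b)$ is the sum of all members of $\Pi(b)$.

Call an ideal $F$ of $R$ **large** if there is $c\in S$, called a *witness*, such that for every $b\in S\cap cR$ the ideal $F$ contains some power of $J(b)$. The exponent may depend on $b$. Finite products of large ideals are large, and so is any ideal containing a large ideal.

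**Lemma 2.** *Let $Y\subseteq D^\natural$ be a $D$-submodule with $dY\subseteq D$ for some $d\in S$. Then $\mathfrak c=\{x\in R:xY\subseteq D\}$ is large.*

*Proof.* For a nonminimal prime $P$ put
$$G_P=\{x\in R:\ xy\in D\text{ for all }y\in D^\natural\text{ with }Py\subseteq D\}.$$
We first show that $G_P$ is large. Let $c\in S$ lift the element of Lemma 1, and let $b\in S\cap cR$ and $I\in\Pi(b)$. For each $y$ as in the definition of $G_P$ we have $y\bar I\subseteq\bar I\subseteq\bar bD$, so $(I:b)y\subseteq D$. Hence $J(b)\subseteq G_P$.

By the definition of $G_P$, every ideal $L$ satisfies
$$PL\subseteq\mathfrak c\ \Longrightarrow\ G_PL\subseteq\mathfrak c. \tag{1}$$

Suppose $\mathfrak c$ is not large. Choose $\Sigma\subseteq\{1,\dots,r\}$ maximal such that $\mathfrak b=\mathfrak c+\sum_{k\in\Sigma}\mathfrak p_k$ is not large. Since $d$ is not a witness for $\mathfrak b$, there are $b\in S\cap dR$ and $I\in\Pi(b)$ with $(I:b)\not\subseteq\mathfrak b$. No $\mathfrak p_k$ with $k\in\Sigma$ is a factor of $I$, since otherwise $(I:b)\subseteq\mathfrak p_k$ by (F1).

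We have $I\subseteq dR\subseteq\mathfrak c$. Replace each nonminimal factor $P$ of $I$ by $G_P$. By (1), the resulting product still lies in $\mathfrak c$. Next replace each minimal factor $\mathfrak p_k$ by $\mathfrak p_k+\mathfrak b$, which is large by the maximality of $\Sigma$. We obtain a product of large ideals contained in $\mathfrak b$, a contradiction. ∎

## 3. The nilradical is divisible

**In this section $R$ satisfies (Div).** For $a\in S$ define ideals
$$C_a=N\cap\bigcap_{b\in a+N}bR,\qquad Z_a=\{z\in N:zN\subseteq C_a\}.$$
Both depend only on the coset $a+N$.

**Lemma 3.** *Let $a\in S$ and $z\in Z_a$.*

(i) *$N\cap aR=N\cap(a+z)R$.*

(ii) *If $zJ(a)^m\subseteq aR$ for some $m\geq 1$, then $z\in aR$.*

*Proof.* (i) By (F1), $N\cap aR=aN\subseteq(a+z)N+zN\subseteq(a+z)R$. The reverse inclusion follows by symmetry, since $-z\in Z_{a+z}$.

(ii) Since $Z_a$ is an ideal, induction reduces us to $m=1$. By (i), $zJ(a)\subseteq(a+z)R$, and therefore $aJ(a)\subseteq(a+z)R$. This says that $\Pi(a)\subseteq\Pi(a+z)$. By (Div), $a=(a+z)t$ for some $t\in R$. Then $a(1-t)=zt\in N$, so $1-t\in N$ and $t$ is a unit. Thus $z\in aR$. ∎

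**Lemma 4.** *For every $a\in S$, the ideal $(aR:N)$ is large.*

*Proof.* **Step 1: common factors.** For each $i$ we construct an ideal $A_i$ of $R$ with two properties:

* ($\alpha$) every prime product $I\subseteq aR+N$ either lies in $\mathfrak p_i$ or equals $A_iE$ for some ideal $E$;
* ($\beta$) $e_i\bar A_i/\bar a\subseteq D^\natural$.

If all prime products in $aR+N$ lie in $\mathfrak p_i$, take $A_i=0$.

Otherwise, consider any prime product $I\subseteq aR+N$ not contained in $\mathfrak p_i$, with a fixed factorization. Let $Q\in\mathcal Q$ contain $\mathfrak p_i$. The only factor of $I$ that can lie in $Q$ is $Q$ itself. Since $ID_Q\subseteq aD_Q$, the prime $Q$ occurs at least $v_Q(\bar a)$ times. Hence
$$A_i=\prod_{Q\in\mathcal Q,\ Q\supset\mathfrak p_i}Q^{v_Q(\bar a)}$$
is a finite product of ideals of $R$, and it satisfies ($\alpha$) and ($\beta$).

**Step 2: a large ideal.** Put $Y=\sum_i(De_i+e_i\bar A_i/\bar a)\subseteq D^\natural$. If $d\in S$ satisfies $de_i\in D$ for all $i$, then $adY\subseteq D$. By Lemma 2, $G=\{x\in R:xY\subseteq D\}$ is large. Define ideals
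$$F_i=\{f\in R:\ \bar f=\bar fe_i,\ \ fA_i\subseteq aR+N\}.$$
Then $N\subseteq F_i$ and $F_i\mathfrak p_i\subseteq N$.

For $g,h\in G$, the element $ghe_i$ lies in $D$, and each of its lifts to $R$ lies in $F_i$. Summing over $i$ gives $G^2\subseteq\sum_iF_i$.

**Step 3: $F_iZ_a\subseteq C_a$.** Fix $f\in F_i$ and write $A=A_i$. We first claim that
$$fJ(b)\subseteq(bR:A)+N\qquad\text{for all }b\in a+N. \tag{2}$$
Let $I\in\Pi(b)$. If $I\subseteq\mathfrak p_i$, then $(I:b)\subseteq\mathfrak p_i$ and so $f(I:b)\subseteq N$. Otherwise $I=AE$ by ($\alpha$), and $E\subseteq(bR:A)$. Since $aR+N=bR+N$, we have
$$bf(I:b)=fAE\subseteq bE+N.$$
Cancelling $b$ modulo $N$ gives $f(I:b)\subseteq E+N$. This proves (2).

Next we claim that
$$f\cdot\bigl(Z_a\cap(A+bR)\bigr)\subseteq bR\qquad\text{for all }b\in a+N. \tag{3}$$
If $w\in Z_a\cap(A+bR)$, then (2) gives $fwJ(b)\subseteq w(bR:A)+wN\subseteq bR$. Since $fw\in Z_a=Z_b$, Lemma 3(ii) gives $fw\in bR$.

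Now let $z\in Z_a$ and $b\in a+N$, and put $b'=b+z$. Take $I\in\Pi(b)$ and $j\in(I:b)$.

* If $I\subseteq\mathfrak p_i$, then $fj\in N$, so $fzj\in C_a\subseteq bR$.
* Otherwise $bj\in I\subseteq A$, so $zj=b'j-bj\in Z_a\cap(A+b'R)$. By (3) for $b'$ and Lemma 3(i), $fzj\in N\cap b'R=N\cap bR$.

Thus $fzJ(b)\subseteq bR$, and Lemma 3(ii) gives $fz\in bR$. As $b\in a+N$ was arbitrary, $fz\in C_a$.

**Step 4: conclusion.** Steps 2 and 3 give $G^2Z_a\subseteq C_a$. Suppose $LN^{k+1}\subseteq C_a$ for an ideal $L$ and some $k\ge1$. Then $LN^k\subseteq Z_a$, so $G^2LN^k\subseteq C_a$. Starting from $N^n=0$ and descending, we obtain $G^{2(n-1)}N\subseteq C_a\subseteq aR$. Hence $(aR:N)$ is large. ∎

**Proposition 5.** *For every $a\in S$ we have $N=aN$.*

*Proof.* Put $C=N\cap\bigcap_{a\in S}aR$ and $Z=\{z\in N:zN\subseteq C\}$. Then $Z\subseteq Z_a$ for all $a\in S$. By (F1) it suffices to show that $C=N$.

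**Claim 1.** *If $F$ is large, $y\in N$ and $Fy\subseteq C$, then $y\in C$.*

Suppose not. By (F3) we may assume $y\in Z\setminus C$. Choose $a\in S$ with $y\notin aR$, and let $c$ be a witness for $F$. Then $yJ(ac)^m\subseteq C\subseteq acR$ for some $m$. Lemma 3(ii) gives $y\in acR$, a contradiction.

**Claim 2.** *If $s\in S$, $y\in N$ and $sy\in C$, then $y\in C$.*

Take $s_0$ as in (F2). The ideal $F=(ss_0R:N)$ is large by Lemma 4, and $FN\subseteq ss_0N\subseteq sN_0$. Each $I\in\Pi(y)$ has the form $N_0L$, so
$$FI\subseteq FNL\subseteq sN_0L=sI\subseteq syR\subseteq C.$$
By Claim 1, $I\subseteq C$. Hence $\Pi(y)\subseteq\Pi(a)$ for every $a\in S$, and (Div) gives $y\in C$.

Finally, let $z\in Z$ and $a\in S$, and let $c$ be a witness for $(aR:N)$. For some $m$,
$$czJ(ac)^m\subseteq cN(aR:N)\subseteq acR.$$
By Lemma 3(ii) and (F1), $cz=acn$ for some $n\in N$. Thus $c(z-an)=0$, and Claim 2 gives $z-an\in C\subseteq aR$. So $z\in aR$.

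We have shown that $Z\subseteq C$. By (F3), $N=C$. ∎

## 4. The reduced quotient

The next proposition is used for both theorems, so we no longer assume (Div) in full.

**Proposition 6.** *Suppose that $N\subseteq aR$ for all $a\in S$, and that (Div) holds for all $a,b\in S$. Then $R=R_1\times\dots\times R_r$, where $R_i$ modulo its nilradical is $R/\mathfrak p_i$ and is a Krull domain.*

*Proof.* **Claim.** *Let $y\in K$, and let $c\in D$ be regular. If $y$ stabilizes all prime products of $D$ contained in $cD$, then $y\in D$.*

Adding an element of $D$ to $y$ changes neither the hypothesis nor the conclusion. Choose $d\in S$ with all $de_i\in D$, and add $de_i$ to $y$ for each $i$ with $ye_i=0$. We may thus assume that $y$ is a unit of $K$. Then $y=\bar a/\bar b$ with $a,b\in S$. After multiplying both by a lift of $c$, we may assume $\bar a\in cD$.

For $I\in\Pi(a)$ we have $y\bar I\subseteq\bar I\subseteq y\bar bD$. Hence $\bar I\subseteq\bar bD$, that is, $I\subseteq bR+N=bR$. So $\Pi(a)\subseteq\Pi(b)$, which gives $a\in bR$ and $y\in D$. This proves the Claim.

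We now show that $M=D^\natural/D$ is zero. By Lemma 1 and the Claim, no nonzero element of $M$ is killed by a nonminimal prime.

Suppose $M\ne0$. Choose a nonzero $\eta=y+D\in M$ for which $\Sigma=\{k:\mathfrak p_k\eta=0\}$ is maximal. Then the only primes that kill a nonzero multiple of $\eta$ are the $\mathfrak p_k$ with $k\in\Sigma$. For such $k$ we have $y\bar{\mathfrak p}_k\subseteq D$ and $e_ky\bar{\mathfrak p}_k=0$, so $y$ stabilizes $\bar{\mathfrak p}_k$.

Choose a regular $c\in D$ with $cy\in D$. Any prime product $I\subseteq cD$ kills $\eta$. Multiplying $\eta$ by the factors of $I$ one at a time shows that some factor kills a nonzero multiple of $\eta$. That factor is $\bar{\mathfrak p}_k$ for some $k\in\Sigma$, so $y$ stabilizes $I$. The Claim gives $y\in D$, a contradiction.

Thus $D=D^\natural$. In particular all $e_i$ lie in $D$, so $D=\prod_iR/\mathfrak p_i$. Also $R/\mathfrak p_i$ is the intersection, inside its fraction field, of the DVRs $D_Q$ with $\mathfrak p_i\subset Q\in\mathcal Q$.

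To check finite character, let $x$ be a nonzero nonunit of $R/\mathfrak p_i$, and let $a\in S$ lift $xe_i+(1-e_i)$. Since $a\notin a^2R$, some $I\in\Pi(a)$ is not contained in $a^2R$. Because $N\subseteq a^2R$, we have $\mathfrak p_i\subseteq a^2R$, so $\mathfrak p_i$ is not a factor of $I$. Therefore each $Q\in\mathcal Q$ containing $\mathfrak p_i$ and $a$ is one of the finitely many factors of $I$. So $R/\mathfrak p_i$ is a Krull domain.

Lifting the idempotents $e_i$ modulo $N$ gives the decomposition of $R$. ∎

## 5. Proof of Theorem A

The prime products of a finite direct product of rings are exactly the ideals $I_1\times\dots\times I_r$ in which each $I_i$ is a prime product. Hence (2) passes to finite direct products. Also (Div) passes to direct factors: apply it to elements whose other components are $1$.

**(1)$\Rightarrow$(2).** In an SPR every ideal is a prime product, and in a domain $(0)$ is prime. For $a\neq0$ in a Krull domain, let $I=\prod_QQ^{v_Q(a)}$, where $Q$ runs over the height-one primes. Then $I\subseteq bR$ if and only if $v_Q(b)\le v_Q(a)$ for all $Q$ and $b\neq 0$, that is, if and only if $a\in bR$.

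**(2)$\Rightarrow$(3).** Let $\operatorname{cl}(I)$ be the intersection of the principal ideals containing $I$.

**(3)$\Rightarrow$(4).** This is trivial.

**(4)$\Rightarrow$(5).** Every principal ideal is closed, by idempotence. Write $aR=\operatorname{cl}(\sum_\lambda I_\lambda)$ with prime products $I_\lambda$. Each $I_\lambda$ belongs to $\Pi(a)$. If $\Pi(a)\subseteq\Pi(b)$, then $aR\subseteq\operatorname{cl}(bR)=bR$.

**(5)$\Rightarrow$(1).** If $a\ne0$, then $\Pi(a)\not\subseteq\Pi(0)$, so $\Pi(a)$ is nonempty. If $xy=0$ with $x,y\neq0$, then the product of a member of $\Pi(x)$ and a member of $\Pi(y)$ is zero. If there are no such $x,y$, then $(0)$ is prime. In either case $(0)$ is a prime product, so Propositions 5 and 6 apply.

Passing to a direct factor, we may assume that $N$ is prime, that $R/N$ is a Krull domain, and that $N=sN$ for all $s\notin N$.

*Suppose $N$ is maximal.* The prime products are then the powers of $N$, which form a finite chain. Each $\Pi(a)$ is a downward closed subset of this chain. By (Div), the principal ideals also form a finite chain. The largest proper principal ideal contains every nonunit, so it equals $N$. Thus $R$ is an SPR.

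*Suppose $N$ is not maximal.* Let $y\in N$ and $s\notin N$. Every $I\in\Pi(y)$ has $N$ as a factor, so $I=sI\subseteq syR$. By (Div), $y\in syR$, which means that $sR+\operatorname{Ann}(y)=R$. If $y\ne0$, choose a maximal ideal $\mathfrak m\supseteq\operatorname{Ann}(y)$ and $s\in\mathfrak m\setminus N$ to get a contradiction. So $N=0$, and $R$ is a Krull domain. ∎

We can also say exactly which closure operations yield a factorization.

**Corollary 7.** *In a general Krull ring, $\Pi(a)$ has a largest member $\pi(a)$ for each $a$. A closure operation has the property in (3), or equivalently the property in (4), if and only if $\operatorname{cl}(\pi(a))=aR$ for all $a$.*

*Proof.* For the first statement we work factor by factor. In an SPR, or when $a=0$, take $\pi(a)=aR$. For $a\ne0$ in a Krull domain, take $\pi(a)=\prod Q^{v_Q(a)}$. Localizing at $Q$ shows that $Q$ occurs at least $v_Q(a)$ times in every nonzero member of $\Pi(a)$, so $\pi(a)$ is the largest member.

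If $aR=\operatorname{cl}(\sum I_\lambda)$ with prime products $I_\lambda$, then $\sum I_\lambda\subseteq\pi(a)\subseteq aR$. Hence $\operatorname{cl}(\pi(a))=aR$. The converse is clear. ∎

## 6. Proof of Theorem B

Stability gives $\operatorname{cl}(LI)=\operatorname{cl}(L\operatorname{cl}(I))$ for all ideals $I,L$. For each $a$, fix a factored prime product $I_a$ with $\operatorname{cl}(I_a)=\operatorname{cl}(aR)$.

If a prime $P$ is not closed, choose $x\in\operatorname{cl}(P)\setminus P$. Then $(P:x)=P$, so $\operatorname{cl}(P)=R$. Deleting such factors from $I_a$ does not change its closure. We may therefore assume that all factors of $I_a$ are closed, and hence contain $a$.

Since $I_0=0$, the notation of Section 2 applies. Each minimal prime is a factor of $I_0$, so the minimal primes and $N$ are closed.

**Step 1: localization.** Let $P$ be a closed prime. If $x\in\operatorname{cl}(I)$, then $(I:x)\not\subseteq P$. Hence $\operatorname{cl}(I)R_P=IR_P$ for every ideal $I$, and so $aR_P=I_aR_P$ for every $a$. By Theorem A, the local ring $R_P$ is a Krull domain or an SPR.

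**Step 2: $N=\operatorname{cl}(aN)$ for $a\in S$.** Let $z\in N$, and let $P$ be a factor of $I_a$ or of $I_{a+z}$. Then $a\in P$, so $P$ is not minimal and $R_P$ is a Krull domain. Consequently
$$I_aR_P=aR_P=(a+z)R_P=I_{a+z}R_P\ne0.$$
The maximal ideal $PR_P$ is a factor of a nonzero principal ideal, so it is invertible and hence principal. Thus $R_P$ is a DVR, and $P$ occurs exactly $v_P(\bar a)$ times in both $I_a$ and $I_{a+z}$.

Therefore $I_a=I_{a+z}$, which gives $z\in\operatorname{cl}(aR)$. The ideal $L=(aR:z)$ has closure $R$, and $zL\subseteq aR\cap N=aN$. Hence $z\in z\operatorname{cl}(L)\subseteq\operatorname{cl}(aN)$. The reverse inclusion holds because $N$ is closed.

**Step 3: the elements of $S$ are regular.** For $s\in S$, Step 2 and (F2) give $N=\operatorname{cl}(ss_0N)\subseteq\operatorname{cl}(sN_0)$. So $\operatorname{cl}(N_0)=\operatorname{cl}(sN_0)$. If $y\in N$, then $I_y\subseteq N$ has $N_0$ as a factor, and so
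$$y\in\operatorname{cl}(I_y)=\operatorname{cl}(sI_y)=\operatorname{cl}(syR). \tag{4}$$
If $sy=0$ for some $y\in R$, then $y\in N$, and (4) gives $y\in\operatorname{cl}(0)=0$.

**Step 4: conclusion.** For $a\in S$, the ideal $aR$ is now known to be closed. By Step 2 it contains $N$. Also $aR=\operatorname{cl}(I_a)$, so (Div) holds for $a,b\in S$. Proposition 6 gives $R=\prod R_i$.

If $\mathfrak p_i$ is maximal, then $R_i=R_{\mathfrak p_i}$ is zero-dimensional, and it is an SPR by Step 1.

Otherwise, choose $s\in S$ whose $i$th component is a nonunit and whose other components are $1$. Then $\mathfrak p_i\subseteq sR\ne R$. Suppose $y$ is a nonzero nilpotent of $R_i$, viewed as an element of $R$. By Step 3, $\operatorname{Ann}(y)\subseteq\mathfrak p_i$. Hence
$$(syR:y)=sR+\operatorname{Ann}(y)=sR.$$
By (4) and stability this ideal has closure $R$, although it is closed and proper. This contradiction shows that $R_i$ is reduced, so it is a Krull domain. ∎

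## 7. Sharpness

**Example 8 (inclusion cannot be replaced by equality in (Div), nor "least" by "minimal" in (2)).** Let $\omega=(1+\sqrt{-11})/2$, $\mathcal O=\mathbb Z[\omega]$ and $B=\mathbb Z+2\mathcal O$. The prime $2$ is inert in $\mathcal O$, and $\mathcal O^\times=\{\pm1\}$. The conductor $P=2\mathcal O$ is a maximal ideal of $B$. The other maximal ideals $Q$ of $B$ correspond to the other maximal ideals of $\mathcal O$, with the same localizations.

For $0\ne a\in B$, let $k$ be its valuation at $2\mathcal O$. Put $\mu(a)=0$ if $k=0$, and $\mu(a)=k+1$ otherwise. Localization shows that
$$P^m\prod_QQ^{m_Q}\subseteq aB\iff m\ge\mu(a)\ \text{ and }\ m_Q\ge v_Q(a)\text{ for all }Q.$$
So $\Pi(a)$ determines $a\mathcal O$, and hence determines $a$ up to sign. Thus $\Pi(a)=\Pi(b)$ implies $aB=bB$.

Moreover, $\Pi(a)$ has a largest member $I$. If $I\subseteq bB\subseteq aB$, then $\Pi(b)=\Pi(a)$. So $aB$ is minimal among the principal ideals containing $I$. Nevertheless $B$ is not integrally closed, so it is not a Krull domain.

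**Example 9 (the analogue for regular elements fails).** Kang's theorem does not admit the same strengthening. With $B$ as above, let $M=\bigoplus_{Q\ne P}B/Q$, and let $R=B(+)M$ be the idealization.

The regular elements of $R$ are the pairs $(\pm2^n,m)$ with $n\geq0$ and $m\in M$. Since $2$ acts bijectively on $M$, the regular principal ideals are the ideals $2^nR=2^nB(+)M$. For the prime $\mathfrak P=P(+)M$ we have $\mathfrak P^{n+1}=2^nP(+)M$. The principal ideals containing this power are regular, and they are the $2^jR$ with $j\le n$.

Thus every regular element is a greatest common divisor of a prime product. However, $(\omega,0)$ lies in the total quotient ring, is integral over $R$, and is not in $R$. Krull rings are integrally closed, so $R$ is not a Krull ring.

**Example 10 (stability is needed in Theorem B).** Let $R=\mathbb Z+\mathbb Q\varepsilon$ with $\varepsilon^2=0$. Its total quotient ring is $\mathbb Q[\varepsilon]$. For $R$-submodules $I$ of $\mathbb Q[\varepsilon]$, put $(0)_*=(0)$ and $I_*=I+\mathbb Q\varepsilon$ for $I\neq0$.

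This is a reduced star operation of finite type. The only axiom needing comment is $aI_*\subseteq(aI)_*$ when $I\ne0$ and $aI=0$. In that case $a\in\mathbb Q\varepsilon$, so $aI_*=0$.

The integral $*$-ideals are the $nR$ with $n\ge1$, the prime $\mathbb Q\varepsilon$, and $(0)=(\mathbb Q\varepsilon)^2$. All are prime products, so conditions (b) and (c) hold. But $R$ is indecomposable, nonreduced and one-dimensional, so it is not a general Krull ring.

The hypothesis that $(0)$ is closed is needed as well. For a field $k$, take $R=k[x,y]/(x,y)^2$ and $\operatorname{cl}(I)=R$ for every $I$.

## References

[CO] G. W. Chang and J. S. Oh, *Prime factorization of ideals in commutative rings, with a focus on Krull rings*, J. Korean Math. Soc. 60 (2023), no. 2; arXiv:2204.12098.

[J] J. R. Juett, *General $w$-ZPI-rings and a tool for characterizing certain classes of monoid rings*, Comm. Algebra 51 (2023).

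[K] B. G. Kang, *Characterizations of Krull rings with zero divisors*, J. Pure Appl. Algebra 146 (2000), 283–290.

[L] K. B. Levitz, *A characterization of general Z.P.I.-rings*, Proc. Amer. Math. Soc. 32 (1972), 376–380.

[M] S. Mori, *Über die Produktzerlegung der Hauptideale. III*, J. Sci. Hiroshima Univ. Ser. A 10 (1940), 85–94.

[T] R. Tramel, *Factorization of principal ideals in the sense of quasi-equality*, doctoral dissertation, Louisiana State University, 1968.
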